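\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\uin}{u_{\rm in}}
\newcommand{\uout}{u_{\rm out}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Boundary layers and minimizers on large balls]{Boundary layers and energy minimizers of a Gauged Nonlinear Schr\"odinger Equation on large balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gauged Schr\"odinger equations, boundary layers, local uniqueness, global minimizers.}
\subjclass[2020]{35J20, 35B25, 35Q55.}

\begin{document}

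\begin{abstract}
We study radial standing waves of the Chern-Simons-Schr\"odinger equation in a large ball with Dirichlet conditions. For $p\in(1,3)$ and $\om\in(0,\om_0)$, Pomponio and Ruiz found a solution concentrating near the boundary. They asked whether it is the global minimizer of the energy, or whether the minimizer also has a localized part. We prove that both cases occur, and we give a necessary and sufficient condition. There are two critical exponents $11/5<p_1<p_2<13/5$: the localized part is absent if $p\le p_1$, it is present if $p\ge p_2$, and in between it appears exactly above one frequency. We also prove that the boundary layer is unique and is always a strict local minimizer, we locate it up to a vanishing error, and we find all the real frequencies for which boundary layers exist when $p\in(1,5)$.
\end{abstract}

\maketitle

\section{Introduction}

In the model of Jackiw and Pi \cite{JP}, a scalar field $\phi:\R\times\R^2\to\mathbb{C}$ solves
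\[
iD_0\phi+(D_1D_1+D_2D_2)\phi+|\phi|^{p-1}\phi=0,\qquad D_\mu=\partial_\mu+iA_\mu,
\]
and the gauge potential $A_\mu$ is tied to $\phi$ by the Chern-Simons equations. Byeon, Huh and Seok \cite{BHS} reduced the search for standing waves $\phi=u(|x|)e^{i\om t}$ to a single nonlocal equation. In the ball $B_R=B(0,R)$, with Dirichlet conditions, it reads
\begin{equation}\label{P}
\begin{cases}
-\Delta u+\Big(\om+\dfrac{h^2(|x|)}{|x|^2}+\displaystyle\int_{|x|}^R\frac{h(s)}{s}u^2(s)\,ds\Big)u=|u|^{p-1}u&\text{in }B_R,\\
u=0&\text{on }\partial B_R,
\end{cases}
\end{equation}
where $h(r)=\frac12\int_0^rsu^2(s)\,ds$. All solutions and minimizers in this paper are radial. Solutions are the critical points in $H_R=H^1_{0,r}(B_R)\subset H^1_r(\R^2)$ of the energy, which we divide by $2\pi$:
\[
I_\om(u)=\int_0^\infty\Big(\frac12u'^2+\frac\om2u^2+\frac{h^2}{2r^2}u^2-\frac{|u|^{p+1}}{p+1}\Big)r\,dr .
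\]

Far from the origin the problem is governed by the limit functional of Pomponio and Ruiz \cite{PR1},
\[
J(y)=\int_\R\Big(\frac12y'^2+\frac\om2y^2-\frac{|y|^{p+1}}{p+1}\Big)dt+\frac1{24}\Big(\int_\R y^2dt\Big)^3,\qquad y\in H^1(\R).
\]
For $k>0$, let $w_k\in H^1(\R)$ be the positive even solution of $-w''+kw=w^p$, and put
\[
m=\int_\R w_1^2\,dt,\qquad M(k)=\frac12\int_\R w_k^2\,dt=\frac m2\,k^{\frac{5-p}{2(p-1)}}.
\]
Then $w_k$ is a critical point of $J$ exactly when
\begin{equation}\label{root}
k-M(k)^2=\om .
\end{equation}
For $p\in(1,3)$, it is proved in \cite{PR1} that $I_\om$ is bounded from below on $H^1_r(\R^2)$ if and only if $\om\ge\om_0$, where
\[
\om_0=\frac{3-p}{3+p}\,3^{\frac{p-1}{2(3-p)}}\,2^{\frac2{3-p}}\Big(\frac{m^2(3+p)}{p-1}\Big)^{-\frac{p-1}{2(3-p)}}.
\]
For the problem in the plane, see also \cite{JPR}, which allows a vortex point, and \cite{AP,MP} on static solutions.

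The work closest to ours is \cite{PR2}. Let $p\in(1,3)$, $\om\in(0,\om_0)$, and let $k_2=k_2(\om)$ be the largest root of \eqref{root}. By a Lyapunov-Schmidt reduction modelled on \cite{AMN}, Pomponio and Ruiz obtain, for large $R$, a positive solution of \eqref{P} close to $w_{k_2}(r-\rho)$, with $\rho\sim R-\frac1{2\sqrt{k_2}}\log R$. In their closing remark they suggest that it is a local minimizer and possibly the global one, and they leave open whether the global minimizer can also have a localized part. We know of no later answer. Our purpose is to settle these questions and to find the optimal form of their existence theorem.

Let $R_n\to\infty$. We say that a sequence $u_n$ of positive solutions of \eqref{P} in $B_{R_n}$ is a \emph{boundary layer with profile $w_k$} if there are $\rho_n\in(0,R_n)$ with
\[
\rho_n/R_n\to1,\qquad \max_{[0,R_n]}|u_n-w_k(\cdot-\rho_n)|\to0 .
\]
The solutions of \cite{PR2} are of this type, by the $H^1$ estimate of the remainder given there and local elliptic estimates. Our first result is the following.

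\begin{theorem}\label{T1}
Let $p>1$ and $\om\in\R$.
\begin{enumerate}
\item[(i)] If a boundary layer with profile $w_k$ exists, then $k$ solves \eqref{root} and $J(w_k)\le0$.
\item[(ii)] Let $k$ be a simple root of \eqref{root} with $J(w_k)<0$. For all large $R$ there is a positive solution $u_R$ of \eqref{P} such that $u_R=w_k(\cdot-\rho_R)+O(R^{-\theta})$ uniformly, where $\theta>0$ and
\begin{equation}\label{rhoR}
\rho_R=R-\frac1{2\sqrt k}\log\Big(\frac{2k\,(2(p+1)k)^{\frac2{p-1}}}{|J(w_k)|}\,R\Big).
\end{equation}
Every boundary layer with profile $w_k$ satisfies $u_n=u_{R_n}$ for large $n$.
\item[(iii)] Let $p<5$. A boundary layer exists if and only if
\[
\om<\om_0\quad(1<p<3),\qquad \om<0\quad(p=3),\qquad \om_1<\om<0\quad(3<p<5),
\]
where $\om_1=\min_{k>0}(k-M(k)^2)$. If $p<3$, its profile is $w_{k_2}$, and (ii) applies to $k_2$.
\end{enumerate}
\end{theorem}

For $p\ge5$ there are no boundary layers with $\om\ge0$ either, see Remark \ref{p5}. So, among all $p>1$ and $\om>0$, the hypotheses of \cite{PR2} are necessary, and the endpoint $\om=\om_0$ cannot be added. Above $\om_0$ much more is true.

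\begin{theorem}\label{T2}
Let $p\in(1,3)$ and $\om>\om_0$. There are $C,c>0$ such that every solution of \eqref{P}, of any sign and in any ball, satisfies $|u(r)|\le Ce^{-cr}$.
\end{theorem}

We now come to the minimizers. For $p\in(1,3)$ define
\[
\hat\om=\inf\{\lambda\in\R:\ I_\lambda\ge0\text{ on }H^1_r(\R^2)\}.
\]
This number is positive and finite, see Section \ref{S7}.

\begin{theorem}\label{T3}
Let $p\in(1,3)$, $\om\in(-\infty,\om_0)$ and $k=k_2(\om)$. For large $R$, the solution $u_R$ is a strict local minimizer of $I_\om$ in $H_R$. Moreover:
\begin{enumerate}
\item[(a)] If $k\ge\hat\om$, then for large $R$ the global minimizers of $I_\om$ in $H_R$ are exactly $\pm u_R$.
\item[(b)] If $k<\hat\om$, then
\[
\lim_{R\to\infty}\Big(\min_{H_R}I_\om-I_\om(u_R)\Big)=\min_{H^1_r(\R^2)}I_k<0 .
\]
If $v_n\ge0$ is a global minimizer in $H_{R_n}$ and $R_n\to\infty$, then along a subsequence
\[
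\max_{[0,R_n]}|v_n-Q-w_k(\cdot-\rho_{R_n})|\to0,
\]
where $Q$ is a positive global minimizer of $I_k$ in $H^1_r(\R^2)$.
\end{enumerate}
\end{theorem}

Both alternatives occur in the range of \cite{PR2}, and they are arranged in a simple way.

\begin{theorem}\label{T4}
There are exponents $\frac{11}5<p_1<p_2<\frac{13}5$ with the following properties.
\begin{enumerate}
\item[(i)] If $1<p\le p_1$, case (a) holds for every $\om<\om_0$.
\item[(ii)] If $p_1<p<3$, then $\om_*:=\hat\om-M(\hat\om)^2<\om_0$. Case (a) holds for $\om\le\om_*$, and case (b) for $\om_*<\om<\om_0$.
\item[(iii)] In (ii), $\om_*>0$ if and only if $p<p_2$. Hence, if $p_2\le p<3$, case (b) holds for every $\om\in(0,\om_0)$.
\end{enumerate}
\end{theorem}

The mechanism is that the layer raises the frequency in the region it encloses from $\om$ to $k_2$. A core at the origin then lowers the energy if $I_{k_2}$ takes negative values. In the borderline case $k_2=\hat\om$ the outcome depends on the sign of a correction to this inner frequency, which we determine in Proposition \ref{fine}.

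Our proofs do not use a finite dimensional reduction. They rest on a balance law for the one-dimensional Hamiltonian, a shooting argument, and a sharp lower bound for the energy. From \cite{PR1} we take the limit functional, its study along the curve $k\mapsto w_k$, and the coercivity of $I_\lambda$ for $\lambda>\om_0$. We also use the self-dual inequality of \cite{BHS}. For uniqueness we follow the known scheme of inserting the normalized difference of two solutions in a Pohozaev-type identity, see for instance \cite{G,CLL}. Its first step is a quantitative version of the non-degeneracy proved in \cite{PR2}.

Section 2 collects preliminary facts. Section 3 describes an arbitrary boundary layer, and Section 4 proves existence and uniqueness. In Section 5 we complete the proof of Theorem \ref{T1} and prove Theorem \ref{T2}. Sections 6 and 7 contain the proofs of Theorems \ref{T3} and \ref{T4}.

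\section{Preliminaries}

We usually omit the index of sequences. The letters $C,c,\theta$ denote positive constants which do not depend on that index and may vary between formulas. Functions in $H_R$ are extended by zero, and $\|\cdot\|$ is the norm of $H^1(\R^2)$. We set
\[
\alpha=\frac{p-1}2,\qquad q=\frac2\alpha,\qquad \sigma=\frac{p-1}{p+3}=\frac\alpha{\alpha+2}=\frac1{q+1}.
\]
Given $u\in H_R$, we write
\[
a=\frac hr,\qquad A(r)=\int_r^Rau^2ds,\qquad V=\om+A+a^2,\qquad E=\frac{u'^2}2-\frac{Vu^2}2+\frac{|u|^{p+1}}{p+1}.
\]
The equation in \eqref{P} is $u''+u'/r=Vu-|u|^{p-1}u$. Direct differentiation gives
\begin{equation}\label{laws}
(ra)'=\frac{ru^2}2,\qquad V'=-\frac{2a^2}r,\qquad E'=\frac{a^2u^2-u'^2}r ,
\end{equation}
where the last identity holds wherever $u$ solves the equation. We also put
\[
N(u)=\frac12\int_0^\infty u^2r\,dr,\qquad T(u)=\frac12\int_0^\infty(u'^2+a^2u^2)\,r\,dr,
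\]
so that $I_\lambda=I_0+\lambda N$. Since $\operatorname{div}(a\,x/|x|)=u^2/2$, we have, for $\varphi\in H^1(\R^2)$,
\begin{equation}\label{sd}
\frac12\int_{\R^2}u^2\varphi^2=-2\int_{\R^2}a\varphi\,\partial_r\varphi\le\int_{\R^2}\big(|\nabla\varphi|^2+a^2\varphi^2\big).
\end{equation}
For $\varphi=u$ this is the inequality $\int u^4r\,dr\le4T(u)$ of \cite{BHS}, valid in $H^1_r(\R^2)$, with equality if $u'=-au$.

We often use the following comparison estimate. If $z\ge0$ is radial and $-\Delta z+2c^2z\le0$ for $s<r<s'$, then
\begin{equation}\label{comp}
z(r)\le z(s)e^{-c(r-s)}+2z(s')e^{-c(s'-r)} .
\end{equation}
Indeed, $e^{-cr}$ and $\cosh(cr)$ are supersolutions. In a ball the first term is omitted.

Let us turn to the limit problem. We have $w_k(t)=k^{\frac1{p-1}}w_1(\sqrt k\,t)$ and $w_1^2=(1+\alpha)^{1/\alpha}\sech^q(\alpha t)$. In particular,
\begin{equation}\label{tail}
w_k(t)=c_ke^{-\sqrt kt}\big(1+O(e^{-ct})\big)\quad(t\to+\infty),\qquad c_k=(2(p+1)k)^{\frac1{p-1}}.
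\end{equation}
Moreover $w_k'^2=kw_k^2-\frac2{p+1}w_k^{p+1}$ and $\int w_k'^2=2\sigma kM$, where $M=M(k)$. Hence $J(w_k)=\om M+\frac13M^3-(1-2\sigma)kM$. We define
\[
b(t)=\frac12\int_{-\infty}^tw_k^2,\qquad \cE(t)=\int_{-\infty}^t\big(b^2w_k^2-w_k'^2\big).
\]
Then
\begin{equation}\label{Einf}
\cE(+\infty)=\tfrac23M\,(M^2-3\sigma k),\qquad\text{and}\qquad \cE(+\infty)=-J(w_k)\ \text{ if $k$ solves \eqref{root}}.
\end{equation}
For $p\ne3$, let $k_*>0$ be defined by $M(k_*)^2=3\sigma k_*$, and put $M_*=M(k_*)$.

In the rest of this section $p\in(1,3)$. Then $M^2/k$ is increasing, and the formula for $\om_0$ says that $\om_0=(1-3\sigma)k_*=k_*-M_*^2$. For $k\ge k_*$,
\begin{equation}\label{slope}
(M^2)'=\frac{2-\alpha}\alpha\,\frac{M^2}k\ge\frac{3(2-\alpha)}{2+\alpha}>1 .
\end{equation}
So $k-M^2$ decreases from $\om_0$ to $-\infty$ on $[k_*,\infty)$. By \eqref{Einf}, a root of \eqref{root} with $J(w_k)\le0$ exists only for $\om\le\om_0$, and it is $k_2$. If $\om<\om_0$, then $k_2>k_*>\om_0$, this root is simple, and $J(w_{k_2})<0$.

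Let $K$ be the inverse function of $M$. By \cite{CL}, the minimum of $J$ under the constraint $\frac12\int y^2=\mu$ is attained at $w_{K(\mu)}$, and nonnegative minimizing sequences converge to it in $H^1(\R)$ after translations. Note that the cubic term of $J$ is constant on the constraint. The minimum value is
\[
j(\mu)=\om\mu+\tfrac13\mu^3-(1-2\sigma)\mu K(\mu).
\]
Since $\mu K'=\frac{2\alpha}{2-\alpha}K$, we find
\begin{equation}\label{jprime}
j'=\om+\mu^2-K,\qquad \Big(\frac j\mu\Big)'=\frac2{3\mu}(\mu^2-3\sigma K).
\end{equation}
Thus $j/\mu$ decreases on $(0,M_*]$, increases on $[M_*,\infty)$, and has minimum $\om-\om_0$. In particular $J\ge0$ if $\om=\om_0$.

\begin{lemma}\label{env}
Let $p\in(1,3)$ and $\om<\om_0$. Put $\psi(\mu)=(\om-\om_0)\mu$ for $0\le\mu\le M_*$, and $\psi(\mu)=j(\mu)$ for $\mu\ge M_*$. Then:
\begin{enumerate}
\item $\tau j(\mu/\tau)\ge\psi(\mu)$ for $0<\tau\le1$;
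\item $\min\psi=\min J=J(w_{k_2})$, and $\psi$ attains its minimum only at $M(k_2)$;
\item $\psi(\mu)=\om\mu+\frac13\mu^3-\mu g(\mu)$, with $g$ continuous and strictly increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from the monotonicity properties of $j/\mu$. The second follows from the first, \eqref{slope} and \eqref{jprime}. For the third, $g=\om_0+\mu^2/3$ on $[0,M_*]$ and $g=(1-2\sigma)K$ on $[M_*,\infty)$.
\end{proof}

\section{The shape of a boundary layer}

Here $p>1$, $\om\in\R$ and $U=w_k$. To cover the minimizers as well, we allow a bounded mass in the interior. We consider sequences $u\in H_R$, $R\to\infty$, with the following property.
\begin{itemize}
\item[(H)] On $[R/2,R)$ the function $u$ is positive and solves the equation in \eqref{P}, and $h(R/2)=O(1)$. There is $\rho$ with $\rho/R\to1$ and $u'(\rho)=0$, such that $u(\rho+\cdot)\to U$ in $C^1_{loc}(\R)$ and $|u|+|u'|\le Ce^{-c|r-\rho|}$ on $[R/2,R]$.
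\end{itemize}

\begin{lemma}\label{LH}
A boundary layer with profile $U$ satisfies {\rm(H)}, and the exponential bound holds on $[0,R]$ with a rate depending only on $k$.
\end{lemma}

\begin{proof}
Since $u(R)=0$, we have $R-\rho\to\infty$. By the equation, $(Vu)(\rho+\cdot)\to kU$ as distributions. As $V$ is monotone, $V(\rho)\to k$. On $[\rho,R]$ we have $a^2\le V(\rho)-\om\le C$, so $V(\rho)-V(R)\le C\log(R/\rho)\to0$. Hence $V\ge k-o(1)$ on $[0,R]$, and \eqref{comp} gives $u\le Ce^{-c|r-\rho|}$. Then $a$, $A$ and $V$ are bounded, and the equation yields the bound on $u'$ and the $C^1_{loc}$ convergence. Since $U'$ changes sign at $0$, a shift of $\rho$ by $o(1)$ gives $u'(\rho)=0$.
\end{proof}

Assume (H), and write
\[
t=r-\rho,\qquad d=R-\rho,\qquad y(t)=u(\rho+t),\qquad b_y(t)=\frac12\int_{R/2-\rho}^ty^2,\qquad \kappa=\om+b_y(d)^2 .
\]
On $[R/2,R]$, the exponential bound gives successively
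\begin{equation}\label{aV}
a=b_y+O\Big(\frac{1+|t|}R\Big),\qquad A=b_y(d)^2-b_y^2+O\Big(\frac1R\Big),\qquad V=\kappa+O\Big(\frac{1+|t|}R\Big).
\end{equation}
Clearly $\kappa\to\om+M(k)^2$, while the equation gives $\kappa\to k$. So $k$ solves \eqref{root}. Next, by \eqref{laws},
\begin{equation}\label{bal}
E(r)=O(e^{-cR})+\int_{R/2}^r\frac{a^2u^2-u'^2}s\,ds .
\end{equation}
Therefore $RE(\rho+t)-\cE(t)\to0$ uniformly, and $R|E|\le Ce^{-c|t|}$ for $t\le0$. At $r=R$ we obtain
\begin{equation}\label{flux}
\tfrac12R\,u'(R)^2\to-J(U).
\end{equation}
This proves Theorem \ref{T1}(i).

\begin{proposition}\label{fine}
Assume {\rm(H)} and $J(U)<0$.
\begin{enumerate}
\item The quantity $R\,(\om+M(\kappa)^2-\kappa)$ tends to $+\infty$ and is $O(\log R)$.
\item If $k$ is a simple root of \eqref{root}, then $\kappa=k+O(\log R/R)$, $\rho=\rho_R+O(R^{-\theta})$, and $u=U(\cdot-\rho_R)+O(R^{-\theta})$ on $[R/2,R]$.
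\end{enumerate}
The exponent $\theta$ depends only on $p$, $k$ and the decay rate in {\rm(H)}.
\end{proposition}

\begin{proof}
By \eqref{flux} and $|u'(R)|\le Ce^{-cd}$, we have $d=O(\log R)$. Put $P(s)=\kappa s^2-\frac2{p+1}s^{p+1}$. Then $w_\kappa'^2=P(w_\kappa)$, and
\begin{equation}\label{first}
y'^2=P(y)+2E+O\big((1+|t|)y^2/R\big).
\end{equation}
At $t=0$ this gives $y(0)=w_\kappa(0)+O(1/R)$, because the positive zero of $P$ is simple. By \eqref{aV} and Gronwall's lemma,
\begin{equation}\label{gron}
|y-w_\kappa|+|y'-w_\kappa'|\le Ce^{C|t|}/R .
\end{equation}

(1) Fix $L$ such that $y^{p-1}\le k/2$ for $|t|\ge L$, and $\cE(t)\ge|J(U)|/2$ for $t\ge L$. For $|t|\ge L$ we have $P(y)\ge cy^2$. Moreover $ru'$ is increasing there, since $V\ge V(R)\to k$. In particular $y'<0$ on $[L,d]$. Let $\Psi(s)=\int_0^s\xi^2P(\xi)^{-1/2}d\xi$. Then
\[
\int_L^dy^2dt-\Psi(y(L))=\int_L^d\big(P(y)-y'^2\big)\,\gamma\,dt,\qquad
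\gamma=\frac{y^2}{\sqrt{P(y)}\,\big(\sqrt{P(y)}+|y'|\big)}\le C .
\]
By \eqref{first}, the right hand side equals $-D/R+O(1/R)$, where $D=\int_L^d2RE\gamma\,dt$. The integrand of $D$ is nonnegative and bounded. It converges pointwise to $\cE U^2/U'^2$, which tends to $|J(U)|/k>0$ at $+\infty$. Hence $D=O(\log R)$, and $D\to+\infty$ by Fatou's lemma.

On $[R/2-\rho,-L]$ the derivative $y'$ can be negative only on an initial interval, where $y\le u(R/2)=O(e^{-cR})$. On the remaining interval we repeat the computation, now with $\int|E|\,dt=O(1/R)$. This gives $\int_{R/2-\rho}^{-L}y^2=\Psi(y(-L))+O(1/R)$.

By \eqref{gron}, $\Psi(y(\pm L))=\int_L^\infty w_\kappa^2+O(1/R)$ and $\int_{-L}^L(y^2-w_\kappa^2)=O(1/R)$. Altogether, $b_y(d)=M(\kappa)-D/(2R)+O(1/R)$. Therefore
\[
\om+M(\kappa)^2-\kappa=M(\kappa)^2-b_y(d)^2=(M(k)+o(1))\,D/R .
\]

(2) The estimate for $\kappa$ follows from (1). Take $\ell=\theta_0\log R$, with $\theta_0>0$ so small that $U(\ell)\ge R^{-1/4}$ and, by \eqref{gron}, $|y-U|+|y'-U'|=O(R^{-1/2})$ for $|t|\le\ell$, $t\le d$. As $y(d)=0$, we have $\ell<d$. Using the exponential bound for $|t|\ge\ell$, we get $y=U+O(R^{-\theta})$ and, from \eqref{bal}, $RE=\cE+O(R^{-\theta})$. On $[\ell,d]$, identity \eqref{first} becomes
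\[
y'^2=\big(ky^2+2|J(U)|/R\big)\big(1+O(R^{-\theta})\big).
\]
We integrate, and use $y(\ell)=c_ke^{-\sqrt k\ell}(1+O(R^{-\theta}))$, which follows from \eqref{tail}:
\[
d=\ell+\frac1{\sqrt k}\arsinh\Big(y(\ell)\sqrt{\frac{kR}{2|J(U)|}}\Big)+O(R^{-\theta})
=\frac1{2\sqrt k}\log\frac{2kc_k^2R}{|J(U)|}+O(R^{-\theta}).\qedhere
\]
\end{proof}

\section{Existence and uniqueness}

In this section we prove Theorem \ref{T1}(ii). For $\e,\lambda>0$ consider the initial value problem
\begin{equation}\label{ivp}
\begin{gathered}
u''+\frac{u'}r=Vu-|u|^{p-1}u,\qquad (ra)'=\frac{ru^2}2,\qquad V'=-\frac{2a^2}r,\\
u(0)=\e,\qquad u'(0)=a(0)=0,\qquad V(0)=\lambda .
\end{gathered}
\end{equation}
The contraction principle, applied to its integral form, gives a unique maximal solution depending continuously on $(\e,\lambda)$. Note that $(V-a^2)'=-au^2$. So, if $u$ has a first zero $R$, it solves \eqref{P} with frequency $V(R)-a(R)^2$. We denote this zero by $R(\e,\lambda)$ and this frequency by $\Omega(\e,\lambda)$. Zeros of $u$ are simple, so both functions are continuous where they are defined.

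\begin{lemma}\label{shoot}
Let $\e\to0$ and $\lambda\to k>0$, with $M(k)^2>3\sigma k$. Then eventually $R=R(\e,\lambda)$ exists, $R\to\infty$, and $\Omega(\e,\lambda)\to k-M(k)^2$. Moreover $u-w_k(\cdot-\rho)\to0$ uniformly on $[0,R]$, for some $\rho<R$ with $\rho/R\to1$.
\end{lemma}

\begin{proof}
Let $\delta^{p-1}=k/4$, and let $[0,r_0]$ be the maximal interval on which $0<u\le\delta$ and $V\ge k/2$. There $z=u'/u$ satisfies $k/4\le z'+z^2+z/r\le\lambda$, so that $c\min\{r,1\}\le z\le\sqrt\lambda$. Hence $r_0<\infty$, and on $[0,r_0]$
\[
u\le Cu(r_0)e^{-c(r_0-r)},\qquad a\le C\min\{r,1\}u^2,\qquad 0\le\lambda-V\le\frac{Cu(r_0)^4}{1+r_0}.
\]
Since $u(r_0)\le\min\{\delta,\e e^{\sqrt\lambda r_0}\}$, the last bound tends to $0$. So $u(r_0)=\delta$ and $r_0\to\infty$. Also $E(0)=O(e^{-cr_0})$, and $E(r_0)\to0$ by \eqref{laws}. By continuous dependence, there is $\rho=r_0+O(1)$ with $u(\rho+\cdot)\to w_k$ in $C^1_{loc}$. By the bounds above and \eqref{laws}, $a(\rho+t)\to b(t)$ and $\rho E(\rho+t)\to\cE(t)$ for each $t$. Recall that $\cE(+\infty)>0$, by \eqref{Einf}.

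Fix a large $L$. Let $[\rho+L,r_1)$ be the maximal interval, with $r_1\le\rho+\sqrt\rho$, on which $u>0$, $E>0$ and $V>k/2$. As long as $u\le\delta$ we have there $u'^2\ge2E+ku^2/4$. So $u$ keeps decreasing, and $u(\rho+t)\le u(\rho+L)e^{-\sqrt k(t-L)/2}$. It follows that $a$ is bounded and $V=k+o(1)$. From \eqref{laws} we get $(r^2E)'\ge-rVu^2$, and thus
\[
\rho E\ge\cE(L)-Cw_k(L)^2-o(1)\ge c>0\quad\text{on }[\rho+L,r_1),
\]
where $C$ is independent of $L$. Then $u'^2\ge c(u^2+1/\rho)$, which forces $r_1-\rho=O(\log\rho)$. The only way for the interval to end is therefore $u(r_1)=0$. So $R=r_1$, $V(R)\to k$ and $a(R)\to M(k)$. The uniform convergence follows from the exponential bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
\emph{Existence.} Choose an interval $[k^-,k^+]$ around $k$ on which $M(\lambda)^2>3\sigma\lambda$ and $\lambda-M(\lambda)^2$ is strictly monotone. By Lemma \ref{shoot}, there is $\e_0>0$ such that $R(\e,\lambda)$ and $\Omega(\e,\lambda)$ are defined on $(0,\e_0]\times[k^-,k^+]$, and $\Omega(\cdot,k^\pm)-\om$ have constant, opposite signs. Given $R>\max_\lambda R(\e_0,\lambda)$, take $\e_1<\e_0$ with $\min_\lambda R(\e_1,\lambda)>R$. The Poincar\'e-Miranda theorem in $[\e_1,\e_0]\times[k^-,k^+]$ gives a point where $R(\e,\lambda)=R$ and $\Omega(\e,\lambda)=\om$. Call $u_R$ the corresponding solution.

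As $R\to\infty$, necessarily $\e\to0$, and then $\lambda\to k$. So $u_R$ is a boundary layer along every sequence. Lemma \ref{LH} and Proposition \ref{fine} give the stated asymptotics.

\emph{Uniqueness.} Suppose that $u\ne v$ are two boundary layers with profile $U=w_k$ in the same balls. Now let $t=r-\rho_R$ and $d=R-\rho_R$. Both $u$ and $v$ equal $U(t)+O(R^{-\theta})$. For both, $a\le C\min\{r,1\}e^{-c\max\{-t,0\}}$, so that $\int_0^R(a/r)\,dr=O(\log R/R)$ and $V=k+O(\log R/R)$ on $[0,R]$. Put
\[
\e=\|u-v\|_{L^\infty},\qquad \zeta=\frac{u-v}\e,\qquad \dot a=\frac{a_u-a_v}\e,\qquad \dot V=\frac{V_u-V_v}\e .
\]
Then
\begin{equation}\label{lin}
-\Delta\zeta+(V_u-W)\zeta+\dot Vv=0,\qquad W=p\int_0^1(v+s(u-v))^{p-1}ds=pU^{p-1}+O(R^{-\theta}).
\end{equation}

\emph{Step 1: $\dot V=O(R^{-\theta})$.} The function $\dot a=\frac1{2r}\int_0^rs(u+v)\zeta\,ds$ is bounded, and $\dot a(R)=X+O(R^{-\theta})$, where $X=\int_0^R U\zeta\,dr$. Since $V=\om+a(R)^2+\int_r^R2a^2/s\,ds$, we get
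\[
\dot V=2M(k)X+O(R^{-\theta})\quad\text{uniformly on }[0,R].
\]
In particular $\Delta\zeta$ and $\zeta'$ are bounded. The function $Z=\partial_kw_k$ decays exponentially, solves $-Z''+kZ-pU^{p-1}Z=-U$, and $\int UZ=M'(k)$. Multiplying \eqref{lin} by $Z(t)$ and integrating over $|t|\le d/2$, we find
\[
(2MM'-1)X=O(R^{-\theta}).
\]
The root $k$ is simple, so $X=O(R^{-\theta})$.

\emph{Step 2: the limit of $\zeta$.} At a point where $|\zeta|=1$, equation \eqref{lin} gives $W\ge k-o(1)$, so $t$ is bounded there. Along a subsequence, $\zeta(\rho_R+\cdot)$ therefore converges in $C^1_{loc}$ to a nonzero bounded solution of $-\zeta''+k\zeta-pU^{p-1}\zeta=0$. This limit is $\beta U'$, with $\beta\ne0$. Also $\dot a(\rho_R+\cdot)\to\beta U^2/2=\beta b'$.

\emph{Step 3: the balance law.} We integrate the last identity of \eqref{laws} over $[R/2,R]$ for $u$ and for $v$, subtract, and multiply by $R/\e$. The terms at $R/2$ are $O(e^{-cR})$, since $\zeta$, $\zeta'$ and $\dot V$ are bounded. By dominated convergence,
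\[
\frac R2\big(u'(R)+v'(R)\big)\zeta'(R)\to\beta\int_\R\big(b^2U^2-U'^2\big)'dt=0 .
\]
The quotient $\eta=\zeta/v$ is continuous up to $R$. By \eqref{flux}, $\eta(R)=\zeta'(R)/v'(R)\to0$.

\emph{Step 4: conclusion.} The function $rv^2\eta'=r(\zeta'v-\zeta v')$ vanishes at $R$, and
\[
(rv^2\eta')'=rv^2\big[\dot V(1+\e\eta)-(W-v^{p-1})\eta\big].
\]
Fix a large $L$, so that $v$ is decreasing on $[\rho_R+L,R]$, and let $S$ be the maximum of $|\eta|$ on this interval. There $|\eta'|\le CR^{-\theta}d\,(1+S)+Ce^{-ct}S$. Integrating once more,
\[
S\le|\eta(R)|+CR^{-\theta}d^2(1+S)+Ce^{-cL}S,
\]
with $C$ independent of $L$. Hence $S\to0$. But $\eta(\rho_R+L)\to\beta U'(L)/U(L)\ne0$, a contradiction.
\end{proof}

\section{The threshold frequency}

When $\om=\om_0$ the limit in \eqref{flux} is zero, and the expansion must be carried two orders further.

\begin{proposition}\label{endpoint}
If $p\in(1,3)$ and $\om=\om_0$, there is no boundary layer.
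\end{proposition}

\begin{proof}
Suppose there is one. Its profile is $U=w_k$ with $k=k_*$, so $M^2=3\sigma k$. We multiply $u$ by a smooth cut-off function equal to $0$ for $r\le R/2$ and to $1$ for $r\ge R/2+1$. The new function, still called $u$, solves \eqref{P} up to an error $O(e^{-cR})$.

\emph{Step 1: a necessary inequality.} Put $\e=1/\rho$, and now let $y(t)=\sqrt{1+\e t}\;u(\rho+t)$. Then $y\to U$ in $H^1(\R)$, with a uniform exponential bound. For $\lambda\le\rho$ close to $\rho$, let $u_\lambda(r)=\sqrt{\lambda/r}\;y(r-\lambda)$. A change of variables and an integration by parts give $I_\om(u_\lambda)=\lambda F(y,1/\lambda)$, where
\[
F(y,\e)=\int\Big(\frac{y'^2+\om y^2}2-\frac{\e^2y^2}{8(1+\e t)^2}+\frac{b_y^2\,y^2}{2(1+\e t)^2}-\frac{|y|^{p+1}}{(p+1)(1+\e t)^\alpha}\Big)dt
\]
and $b_y=\frac12\int_{-\infty}^ty^2$. We have $F=J+\e F_1+\e^2F_2+O(\e^3)$, with
\begin{align*}
F_1(y)&=\int t\Big(\frac\alpha{p+1}|y|^{p+1}-b_y^2y^2\Big)dt,\\
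F_2(y)&=\int\Big(-\frac{y^2}8-\frac\alpha4t^2|y|^{p+1}+\frac32t^2b_y^2y^2\Big)dt .
\end{align*}

We differentiate $I_\om(u_\lambda)$ from the left at $\lambda=\rho$. The moving endpoint $R+\lambda-\rho$ contributes $\frac12Ru'(R)^2$. Integration by parts contributes $Ru'(R)\,\partial_\lambda u_\lambda(R)=-Ru'(R)^2$. The remaining integral is $O(e^{-cR})$, by the equation. So $F-\e\,\partial_\e F\le O(e^{-cR})$, that is,
\[
J(y)\le\e^2F_2(U)+o(\e^2).
\]
For a fixed $\varphi\in C_c^\infty(\R)$, the equation also gives $\partial_yF(y,\e)[\varphi]=O(e^{-cR})$. Thus $J'(y)[\varphi]=-\e F_1'(U)[\varphi]+o(\e)$. Since $J\ge0$,
\[
0\le J(y+\e\varphi)\le\e^2\Big(F_2(U)-F_1'(U)[\varphi]+\tfrac12J''(U)[\varphi,\varphi]+o(1)\Big).
\]
By density, the limit inequality holds for every multiple $\varphi$ of $\partial_\mu w_{K(\mu)}|_{\mu=M}$. Let $G(\mu)=F_1(w_{K(\mu)})$. Optimizing the multiple, we obtain
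\begin{equation}\label{nec}
F_2(U)\ge\frac{G'(M)^2}{2j''(M)} .
\end{equation}

\emph{Step 2: inequality \eqref{nec} is false.} Let $\langle\cdot\rangle$ be the mean with respect to the probability density proportional to $\sech^qs$ on $\R$, and let $f$ be its distribution function. With $s=\alpha\sqrt k\,t$ we have $b=Mf(s)$ and $U^{p-1}=k(1+\alpha)\sech^2s$. Using $M^2=3\sigma k$,
\[
\frac{F_2(U)}M=-\frac14-\frac{q+2}4\langle s^2\sech^2s\rangle+\frac{9\sigma q^2}4\langle s^2f^2\rangle .
\]
Put $v_q=\langle s^2\rangle$. We integrate $(\sech^q)''=q^2\sech^q-q(q+1)\sech^{q+2}$ against $1$ and against $s^2$, and get
\[
\langle s^2\sech^2s\rangle=\frac q{q+1}\,v_{q+2},\qquad v_q-v_{q+2}=\frac2{q^2}.
\]
So $v_q=2\sum_{n\ge0}(q+2n)^{-2}$, and telescoping sums give $\frac1{q+2}\le v_{q+2}\le\frac1{q+1}$. Moreover $\langle s^2f^2\rangle\le\langle s^2f\rangle=v_q/2$. Since $\sigma=1/(q+1)$, it follows that
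\begin{equation}\label{up}
\frac{F_2(U)}M\le-\frac14-\frac{1-\sigma}4+\frac98(1+\sigma^2)=\frac{5+2\sigma+9\sigma^2}8 .
\end{equation}

On the other hand, $G(\mu)=-q\langle sf\rangle\mu^3K(\mu)^{-1/2}$. Therefore
\[
G'(M)=\frac{2(3-2\alpha)}{2-\alpha}\,\frac{G(M)}M,\qquad j''(M)=\frac{8(1-\alpha)}{3(2-\alpha)}\,M,
\]
and
\[
\frac{G'(M)^2}{2Mj''(M)}=\frac{9\sigma q^2(3-2\alpha)^2}{4(1-\alpha)(2-\alpha)}\,\langle sf\rangle^2 .
\]
The function $e^{qs^2/2}\sech^qs$ increases with $|s|$. Hence the quantiles of our density are, in absolute value, at least those of the centred Gaussian of variance $1/q$. Comparing with that Gaussian,
\[
\langle sf\rangle=\int_0^1f^{-1}(\xi)\big(\xi-\tfrac12\big)d\xi\ge\frac1{2\sqrt{\pi q}} .
\]
Also $(3-2\alpha)^2\ge8(1-\alpha)$, $\sigma q=1-\sigma$ and $2-\alpha=2(1-2\sigma)/(1-\sigma)$. We conclude that
\begin{equation}\label{low}
\frac{G'(M)^2}{2Mj''(M)}\ge\frac9{4\pi}\,\frac{(1-\sigma)^2}{1-2\sigma}>\frac{5.7\,(1+\sigma^2+2\sigma^3)}8 .
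\end{equation}
The difference of the last numerators in \eqref{low} and \eqref{up} is $0.7-2\sigma-3.3\sigma^2+11.4\sigma^3$. It decreases on $[0,\frac13]$ and equals $\frac4{45}$ at $\frac13$. As $\sigma<\frac13$, this contradicts \eqref{nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
For $p<3$, we combine parts (i) and (ii), the discussion after \eqref{slope}, and Proposition \ref{endpoint}.

For $p=3$ we have $M^2=4k$ and $3\sigma=1$. So \eqref{root} reads $\om=-3k$, and (ii) applies to its root.

Let $3<p<5$, so that $3\sigma>1$. By (i) and \eqref{Einf}, a boundary layer requires $\om_1\le\om\le(1-3\sigma)k<0$. The function $k-M^2$ is strictly convex and vanishes at $0$. Up to its minimum point we have $(M^2)'\ge1$, that is, $M^2/k\ge\frac\alpha{2-\alpha}>3\sigma$. Hence (ii) applies to the smaller root if $\om_1<\om<0$. If $\om=\om_1$, the only root has $J(w_k)<0$. A boundary layer would then satisfy $\kappa-M(\kappa)^2<\om_1$, by Proposition \ref{fine}(1), which is impossible.
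\end{proof}

\begin{remark}\label{p5}
For $p\ge5$, the function $k-M^2$ is increasing and $M^2/k$ is decreasing. Let $\om_-=-m^2/4$ if $p=5$, and $\om_-=-\infty$ if $p>5$. By (i) and (ii), boundary layers exist for $\om_-<\om<(1-3\sigma)k_*$, and do not exist outside $(\om_-,(1-3\sigma)k_*]$. We do not decide the single negative frequency $(1-3\sigma)k_*$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: uniform bounds.} Let $\chi$ be a cut-off function equal to $1$ on a unit disc and supported in the concentric disc of radius $2$. We test the equation with $\chi^4u$, and use $V\ge a^2$ and \eqref{sd} with $\varphi=\chi^2u$:
\[
\frac12\int\chi^4u^4\le\int\chi^4|u|^{p+1}+4\int\chi^2|\nabla\chi|^2u^2 .
\]
Since $p<3$, the $L^4$ norm of $u$ on unit discs is bounded. As $-\Delta|u|\le|u|^p$ in $\R^2$ and $4/p>1$, we get $|u|\le C_0$.

Let $r_1$ be the largest $r\le R$ with $V(r)\ge C_0^{p-1}+1$, and $r_1=0$ if there is none. By \eqref{comp}, $|u|\le Ce^{-c(r_1-r)}$ on $[0,r_1]$. So $a$ is bounded there, and $\int_0^{r_1}au^2\le C$. On $(r_1,R]$ we have $A+a^2\le V\le C$. Thus $a$, $A$ and $V$ are bounded on $[0,R]$, and so is $u'$.

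\emph{Step 2: finitely many bumps.} Let $\delta^{p-1}=\om/2$ and $Y=\{r\ge1:|u(r)|\ge\delta\}$. By \eqref{comp}, it suffices to bound $Y$ uniformly. Suppose that $\sup Y\to\infty$ along a sequence of solutions.

If $r\in Y$, then $|u|\ge\delta/2$ on $[r-c,r+c]$. So $a$ is bounded away from $0$ on $[r,r+c]$, and this interval contributes a fixed positive amount to $A(0)\le C$. Hence $Y$ is covered by a bounded number of unit intervals. Along a subsequence, $Y$ lies within a bounded distance of points $0=\rho_0<\rho_1<\dots<\rho_l$, where $l\ge1$, $\rho_i\in Y$ for $i\ge1$, and the gaps tend to infinity. By \eqref{comp} and the equation,
\[
|u|+|u'|\le C\sum_{i=0}^le^{-c|r-\rho_i|}.
\]

\emph{Step 3: the innermost group.} We may assume that $\rho_i/\rho_1\to1$ for $1\le i\le\nu$, and that $\rho_i/\rho_1\ge1+c$ for $i>\nu$. Since $|V'|\le C/r$, we may also assume that $V(\rho_i)\to k\ge\om$ for $1\le i\le\nu$, with the same $k$. Around each of these points, $u$ converges to a nonzero decaying solution of $-w''+kw=|w|^{p-1}w$. Its Hamiltonian is zero, so it cannot vanish at any point. Hence $R-\rho_i\to\infty$, and the limit is a translate of $\pm w_k$.

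Let $s=\rho_1/2$. Let $s'=R$ if $\nu=l$, and $s'=(\rho_\nu+\rho_{\nu+1})/2$ otherwise. Then $h(s)=O(1)$, $E(s)=O(e^{-c\rho_1})$ and $E(s')\ge-Ce^{-c\rho_1}$. Across the $i$-th bump, $a$ grows in the limit from $(i-1)M$ to $iM$, where $M=M(k)$. By \eqref{laws},
\[
0\le\lim\rho_1\int_s^{s'}\frac{a^2u^2-u'^2}r\,dr=\frac23(\nu M)^3-2\nu\sigma kM .
\]
So $\nu^2M^2\ge3\sigma k$. Passing to the limit in $\om\le V-a^2$ just after the $\nu$-th bump, we get $\om\le k-\nu^2M^2$. If $k\le k_*$, this gives $\om\le(1-3\sigma)k\le\om_0$. If $k\ge k_*$, it gives $\om\le k-M^2\le\om_0$. Both contradict $\om>\om_0$.
\end{proof}

\section{The minimizers}

In this section $p\in(1,3)$, $\om<\om_0$, $k=k_2(\om)$, $U=w_k$ and $M=M(k)$. By \eqref{sd} and the inequality $|u|^{p+1}/(p+1)\le u^4/8+Cu^2$, we have
\begin{equation}\label{coer}
I_\om(u)\ge\tfrac12T(u)-CN(u).
\end{equation}
Moreover, for every $s>0$,
\begin{equation}\label{cubic}
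\frac12\int_0^sa^2u^2r\,dr=\int_0^s\frac{h^2h'}{r^2}\,dr\ge\frac{h(s)^3}{3s^2}.
\end{equation}
So $I_\om$ is coercive in $H_R$. It is also weakly lower semicontinuous. We first show that a function of almost minimal energy has almost all its mass in a single layer.

\begin{proposition}\label{conc}
Let $R\to\infty$, $0\le u\in H_R$ and $I_\om(u)\le(J(U)+o(1))R$. Then $N(u)/R\to M$. Moreover, there is $\rho<R$ with $\rho/R\to1$ such that $u-U(\cdot-\rho)\to0$ uniformly on $[R/4,R]$.
\end{proposition}

\begin{proof}
By \eqref{coer} and \eqref{cubic}, $N(u)+T(u)\le CR$ and $h(2R^{3/4})=O(R^{5/6})$. In particular the measure $(u'^2+u^2+u^{p+1})r\,dr$ has total mass $O(R)$.

Divide $[R^{3/4},R]$ into intervals with lengths between $\sqrt R$ and $2\sqrt R$. In each of them choose a unit subinterval carrying at most a fraction $2/\sqrt R$ of its measure. Let $s_0<\dots<s_{l-1}$ be the midpoints of these subintervals, and let $s_l=R$. Multiply $u$ by the piecewise linear function which is $0$ at the midpoints and $1$ outside the subintervals. This changes the local terms of $I_\om$ by $O(\sqrt R)$, and it does not increase the nonlocal term. The product is $u_0+\dots+u_l$, where $u_0$ is supported in $[0,s_0]$ and $u_i$ in $[s_{i-1},s_i]$. By \eqref{coer}, $I_\om(u_0)\ge-o(R)$.

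From now on $i\ge1$. Put
\[
\tau_i=\frac{s_i}R,\qquad \mu_i=\frac{\tau_i}2\int u_i^2\,dr,\qquad \mu=\sum_i\mu_i,\qquad N_i=N(u_i),\qquad S_i=N_1+\dots+N_i,
\]
and $S_0=0$. On the support of $u_i$ we have $r=s_i(1+O(R^{-1/4}))$. So $N_i=R\mu_i(1+O(R^{-1/4}))$ and $\mu=N(u)/R+o(1)$. As in \eqref{cubic}, the nonlocal energy on $[s_{i-1},s_i]$ is at least
\[
\frac{S_i^3-S_{i-1}^3}{3s_i^2}\ge\frac{N_i^3}{3s_i^2}+\frac{S_i^3-S_{i-1}^3-N_i^3}{3R^2}.
\]
Summing over $i$ and using Lemma \ref{env}(3), we obtain
\begin{align*}
J(U)+o(1)&\ge\sum_i\tau_iJ(u_i)+\frac13\Big(\mu^3-\sum_i\mu_i^3\Big)\\
&=\psi(\mu)+\sum_i\mu_i\big(g(\mu)-g(\mu_i)\big)+\sum_i\big(\tau_iJ(u_i)-\psi(\mu_i)\big).
\end{align*}
By Lemma \ref{env}, $\psi(\mu)\ge J(U)$, and all terms of the last two sums are nonnegative. Hence $\mu\to M$ and both sums tend to $0$.

Let $i$ be an index with the largest $\mu_i$. The first sum is at least $\mu(g(\mu)-g(\mu_i))$, so $\mu_i\to M$. The second sum then gives $\tau_iJ(u_i)\to J(U)$. Since $J\ge J(U)$, $J(U)<0$ and $\tau_i\le1$, we deduce that $\tau_i\to1$ and $J(u_i)\to J(U)$. By the result of \cite{CL} recalled in Section 2, $u_i-U(\cdot-\rho)\to0$ in $H^1(\R)$ for some $\rho\in(s_{i-1},s_i)$.

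Finally, $\int(u-u_i)^2r\,dr\le2N(u)-2N_i=o(R)$. So $u-u_i$ tends to $0$ in $L^2(R/4,R)$. It is bounded in $H^1(R/4,R)$, and therefore tends to $0$ uniformly there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $|\varphi|^{p+1}/(p+1)\le k\varphi^2/8+C\varphi^4$, and $\int\varphi^4\le C\int\varphi^2\int|\nabla\varphi|^2$ in $\R^2$. So there is $\delta_0>0$ such that
\begin{equation}\label{small}
I_\lambda(\varphi)\ge c\|\varphi\|^2\qquad\text{if }\lambda\ge k/2\text{ and }N(\varphi)\le2\delta_0 .
\end{equation}
For $\delta=\delta_0$ or $\delta=\infty$, let $u$ minimize $I_\om$ on the weakly closed set
\[
\mathcal K_\delta=\{u\in H_R:\ h(R/3)\le\delta\}.
\]
Replacing $u$ by $|u|$, we assume that $u\ge0$. We argue along an arbitrary sequence $R\to\infty$.

\emph{Step 1: separation of the layer.} Compactly supported approximations of $U$, translated next to $R$, belong to $\mathcal K_\delta$ and show that $I_\om(u)\le(J(U)+o(1))R$. So Proposition \ref{conc} applies. The Lagrange multiplier of the constraint is nonnegative. Hence $-\Delta u+Vu\le u^p$, with equality for $r>R/3$. Moreover
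\[
V\ge V(R)=\om+N(u)^2/R^2\to k .
\]
We apply \eqref{comp} on $[R/4,\rho-L]$ and on $[\rho+L,R]$, with $L$ large, and then use the equation. This gives $|u|+|u'|\le Ce^{-c|r-\rho|}$ on $[R/3,R]$.

Cut off $u$ linearly on $[R/2-1,R/2+1]$, so that it vanishes at $R/2$. The result is $\uin+\uout$, with supports in $[0,R/2]$ and $[R/2,R]$, and the energy changes by $O(e^{-cR})$. For every $\varphi\in H_{R/2}$ we have the exact identity
\begin{equation}\label{split}
I_\om(\varphi+\uout)=I_{\tilde\kappa}(\varphi)+I_\om(\uout)+\frac{N(\varphi)^2}2\int\frac{\uout^2}r\,dr,\qquad
\tilde\kappa=\om+\int a_{\uout}\uout^2\,dr .
\end{equation}
Here $\tilde\kappa\to\om+\int bU^2=k$. Since $\uout\in\mathcal K_\delta$, minimality gives
\begin{equation}\label{inner}
I_{\tilde\kappa}(\uin)\le O(e^{-cR}).
\end{equation}

\emph{Step 2: local minimality.} Let $\delta=\delta_0$. Then $N(\uin)\le\delta_0+o(1)$, so $\|\uin\|\to0$ by \eqref{small} and \eqref{inner}. Thus the constraint is not active, and $u$ is a positive solution of \eqref{P}. Since $-\Delta u\le u^p$, local estimates give $u\to0$ uniformly on $[0,R/4]$. Hence $u$ is a boundary layer, and eventually $u=u_R$, by Theorem \ref{T1}(ii).

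So, for large $R$, the minimizers on $\mathcal K_{\delta_0}$ are exactly $\pm u_R$, and they are interior points of this set. In particular $u_R$ is a strict local minimizer.

\emph{Step 3: the inner frequency.} From now on $\delta=\infty$. By \cite[Theorem 1.1]{PR1}, $I_\lambda$ is coercive on $H^1_r(\R^2)$ for every $\lambda>\om_0$. Since $\tilde\kappa\to k>\om_0$, \eqref{inner} shows that $\|\uin\|$ is bounded. So $u$ satisfies (H), after a shift of $\rho$ by $o(1)$. The computation \eqref{aV}, applied to $\uout$, gives $\tilde\kappa=\kappa+O(1/R)$. By Proposition \ref{fine}(1) and \eqref{slope},
\begin{equation}\label{sign}
R\,(\tilde\kappa-k)\to+\infty .
\end{equation}

\emph{Step 4: case (a).} If $k\ge\hat\om$, then $I_k\ge0$. So \eqref{inner} gives $(\tilde\kappa-k)N(\uin)\le O(e^{-cR})$, and $N(\uin)\to0$ by \eqref{sign}. Thus $u\in\mathcal K_{\delta_0}$, and $u=u_R$ by Step 2.

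\emph{Step 5: case (b).} If $k<\hat\om$, then $\inf I_k<0$. Fix $\varphi\in H^1_r(\R^2)$ with compact support. By \eqref{split},
\[
I_k(\uin)+I_\om(\uout)+o(1)=I_\om(u)\le I_\om(\varphi+\uout)=I_k(\varphi)+I_\om(\uout)+o(1).
\]
So $\uin$ is a bounded minimizing sequence for $I_k$. The embedding $H^1_r(\R^2)\subset L^{p+1}(\R^2)$ is compact \cite{S}, and the other terms of $I_k$ are weakly lower semicontinuous. Hence a subsequence converges strongly to a minimizer $Q\ne0$, which is positive by the maximum principle. The convergence is uniform, by the radial lemma of \cite{S} for $r\ge1$ and by elliptic regularity near the origin. Together with Proposition \ref{fine}(2), this gives the stated form of $u$.

Finally, $\uout\in\mathcal K_{\delta_0}$, so $I_\om(\uout)\ge I_\om(u_R)$. Therefore $I_\om(u)\ge\min I_k+I_\om(u_R)+o(1)$. For the reverse inequality, we apply \eqref{split} to $\varphi+(u_R)_{\rm out}$, and use that $I_\om((u_R)_{\rm out})=I_\om(u_R)+o(1)$.
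\end{proof}

\section{The critical exponents}\label{S7}

It remains to compare $k_2(\om)$ with $\hat\om$. Although $\hat\om$ is not explicit, a suitable normalization of it is monotone in $p$. For $\alpha\in(0,1)$ put
\[
\Theta(\alpha)=\frac{M(\hat\om)}{\sqrt{\hat\om}},\qquad \beta_q=\int_\R\sech^qs\,ds .
\]

\begin{lemma}\label{theta}
We have $0<\hat\om<\infty$. The functions $\Theta$ and $\Theta/\sqrt{3\sigma}$ are continuous and strictly increasing in $\alpha$, and
\begin{equation}\label{bounds}
3(1+2\alpha)^{-1/\alpha}\le\frac{\Theta(\alpha)}{(1-\alpha)^{\frac{1-\alpha}\alpha}\beta_q}\le1 .
\end{equation}
\end{lemma}

\begin{proof}
By definition, $\hat\om=\sup_{u\ne0}\big(-I_0(u)/N(u)\big)$. Let $\langle\cdot\rangle_u$ be the mean with respect to the probability measure $u^2r\,dr/(2N(u))$. For $u_\lambda(r)=\lambda u(\lambda r)$,
\[
-\frac{I_0(u_\lambda)}{N(u_\lambda)}=\lambda^{2\alpha}\frac{\langle|u|^{2\alpha}\rangle_u}{1+\alpha}-\lambda^2\frac{T(u)}{N(u)} .
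\]
Maximizing in $\lambda$ and then in $u$, we obtain
\[
\hat\om^{\frac{1-\alpha}\alpha}=\frac{\alpha(1-\alpha)^{\frac{1-\alpha}\alpha}}{(1+\alpha)^{1/\alpha}}\,\Lambda(\alpha),\qquad
\Lambda(\alpha)=\sup_{u\ne0}\ \langle|u|^{2\alpha}\rangle_u^{1/\alpha}\,\frac{N(u)}{T(u)} .
\]
By Jensen's inequality and \eqref{sd}, $\Lambda$ is nondecreasing and $\Lambda(\alpha)\le\Lambda(1)\le2$.

For a lower bound we use the Jackiw-Pi soliton $u=\sqrt8/(1+r^2)$. It satisfies $u'=-au$ and $\langle u^{2\alpha}\rangle_u=8^\alpha/(1+2\alpha)$, so $N/T=2/\langle u^2\rangle_u=3/4$. Thus $\Lambda\ge6(1+2\alpha)^{-1/\alpha}$. The function $\alpha\log\Lambda$ is a finite supremum of convex functions of $\alpha$, so $\Lambda$ is continuous.

Now $M(k)/\sqrt k=\frac m2k^{\frac{1-\alpha}\alpha}$ and $m=(1+\alpha)^{1/\alpha}\beta_q/\alpha$. Hence
\[
\Theta(\alpha)=\tfrac12(1-\alpha)^{\frac{1-\alpha}\alpha}\,\beta_q\,\Lambda(\alpha),
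\]
which proves \eqref{bounds}. The function $\frac{1-\alpha}\alpha\log(1-\alpha)=-1+\sum_{n\ge1}\frac{\alpha^n}{n(n+1)}$ is strictly increasing. Moreover
\begin{equation}\label{beta}
\sqrt q\,\beta_q=\int_\R e^{-q\log\cosh(s/\sqrt q)}\,ds\quad\text{is decreasing in }q,
\end{equation}
because $s^{-2}\log\cosh s$ decreases for $s>0$. So both $\beta_q$ and $\beta_q/\sqrt\sigma=\sqrt{q+1}\,\beta_q$ increase with $\alpha=2/q$. This proves the monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Since $\beta_3=\pi/2$, \eqref{beta} gives $\beta_{10/3}\le\frac\pi2\sqrt{9/10}$ and $\beta_{5/2}\ge\frac\pi2\sqrt{6/5}$. At $p=11/5$, that is $\alpha=3/5$, \eqref{bounds} yields
\[
\Theta\le\Big(\frac25\Big)^{2/3}\frac\pi2\sqrt{\frac9{10}}<0.82<\sqrt{\frac9{13}}=\sqrt{3\sigma}.
\]
At $p=13/5$, that is $\alpha=4/5$, it yields
\[
\Theta\ge3\Big(\frac5{13}\Big)^{5/4}5^{-1/4}\,\frac\pi2\sqrt{\frac65}>1.04 .
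\]
Recall that $3\sigma<1$. By Lemma \ref{theta}, there is exactly one exponent $p_1$ with $\Theta=\sqrt{3\sigma}$, there is exactly one exponent $p_2$ with $\Theta=1$, and $11/5<p_1<p_2<13/5$.

If $p\le p_1$, then $\hat\om\le k_*<k_2(\om)$ for all $\om<\om_0$. This is (i). If $p>p_1$, then $\hat\om>k_*$. Since $k-M^2$ decreases on $[k_*,\infty)$, we have $\om_*<\om_0$, and $k_2(\om)\ge\hat\om$ if and only if $\om\le\om_*$. This is (ii). Finally, $\om_*=\hat\om\,(1-\Theta^2)$, which gives (iii).
\end{proof}

\begin{remark}
In case (b) of Theorem \ref{T3} we do not claim that the core $Q$ is unique. For $\om=\om_0$, Proposition \ref{endpoint} excludes boundary layers as defined here, but it does not exclude solutions made of a layer and a core.
\end{remark}

\end{document}
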